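# Submodular persuasion with type reporting by *n* linear programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Castiglioni, Marchesi and Gatti proved that Bayesian persuasion with type reporting, $n$ receivers and a monotone submodular sender admits a randomized algorithm with expected utility $(1-1/e)\,\mathrm{OPT}-\varepsilon$. We give a short, elementary proof of a stronger statement: solving $n$ explicit linear programs yields, deterministically, utility at least $(1-(1-1/n)^n)\,\mathrm{OPT}$. The analysis is one averaging step. The only outside result it uses is that linear programs can be solved in polynomial time. We also give short proofs of the other three theorems of their paper.

## 1. Introduction

### Previous results

Castiglioni, Marchesi and Gatti [CMG] prove four theorems about persuasion with type reporting.

1. With one receiver, an optimal menu can be taken direct and persuasive, and can be computed in polynomial time.
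2. With many receivers, binary actions and no externalities, direct and persuasive menus are again optimal.
3. In that setting, an optimal strategy can be computed given an oracle that maximizes the sender's utility plus an additive function. This covers supermodular and anonymous utilities.
4. For monotone submodular utilities, a randomized algorithm with running time polynomial in the input size and $1/\varepsilon$ returns a strategy of expected utility at least $(1-1/e)\,\mathrm{OPT}-\varepsilon$.

The constant $1-1/e$ is optimal unless $\mathsf P=\mathsf{NP}$, by Babichenko and Barman [BB].

The first two theorems are forms of Myerson's revelation principle [M]; see also Gan, Han, Wu and Xu [GHWX]. The third extends an ellipsoid argument of Dughmi and Xu [DX]. The fourth is the main technical theorem and is our main subject. Its proof, which extends that of [DX, Theorem 4.1], has four stages:

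- approximate an optimal scheme by uniform distributions on multisets of size $q$;
- pass to a nonlinear program containing $q$ copies of each multilinear extension;
- invoke the continuous greedy theorem [CCPV11];
- round to a scheme of small support, using sampled partial derivatives and concentration bounds.

I know of no later proof of this theorem. The efficient multi-receiver algorithms in the follow-up work [B+] concern supermodular and anonymous utilities.

Known tools suggest two other routes. Continuous greedy can be compared directly with the best correlated distribution [ASW]. This removes the first stage, but keeps the sampling, the error analysis and the need to reduce the support. Alternatively, one can run the ellipsoid method with an approximate separation oracle built from [SVW] or [HFWK], as [CMCG] does for a related model. This requires both a submodular maximization theorem and an approximate-separation argument.

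### What is new

**Main Theorem.** *For monotone submodular sender utilities, a deterministic polynomial-time algorithm computes an incentive compatible, direct and persuasive strategy with utility at least*

$$\Big(1-\big(1-\tfrac1n\big)^n\Big)\mathrm{OPT}\;\ge\;\big(1-\tfrac1e\big)\mathrm{OPT}.$$

*For each state and type profile, the strategy uses at most $2n+1$ signal profiles.*

This implies Theorem 4 of [CMG], and removes both the randomization and the additive loss. The main contribution is the proof in Section 3, which replaces all four stages above. It needs no multilinear extension, sampling, duality or error parameters, and it cites no submodular maximization theorem.

The ingredients have precedents:

- Inequality (2) below is the greedy inequality of Nemhauser, Wolsey and Fisher [NWF].
- Raising a budget gradually from $0$ to $1$ is the idea of continuous greedy [CCPV11].
- Adding random elements one at a time resembles the Poisson-clock argument of [CCPV07].
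- Buchbinder and Feldman [BF] introduced the technique of maintaining an explicit distribution, extending its sets by single elements, and keeping its support small through extreme points.

The simplification comes from re-solving the sender's whole linear program in every round, incentive constraints included, with a scaled budget and few columns.

Section 2 gives the standard reduction to a linear program, which also proves Theorems 1 and 2 of [CMG]. Section 4 proves their Theorem 3. The arguments in those two sections are classical, and I claim no novelty for them. No result of [CMG] is used.

## 2. The model and its linear program

### The model

A state $\theta$ is drawn from a prior $\mu$ on a finite set $\Theta$. Each receiver $r\in[n]$ has a finite type set $K_r$ and chooses an action $a\in\{0,1\}$. A receiver $r$ of type $k$ obtains $u^{r,k}_\theta(a)$. The type profile $\mathbf k$ is drawn independently of $\theta$ from a distribution $\lambda$, whose support $\bar K$ is listed in the input.

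The sender obtains $f_\theta(S)\in[0,1]$, where $S$ is the set of receivers who play $1$. Each $f_\theta$ is monotone nondecreasing and is accessed by value queries. All numbers are rational, and the input size includes a bound on the bit length of the values $f_\theta(S)$.

A *signaling scheme* is a randomized map from states to signals. A *strategy* of the sender consists of:

- a *menu* $(\phi^{r,k})_{k\in K_r}$ of signaling schemes for each receiver $r$;
- for each reported profile $\mathbf k$, a joint scheme whose $r$-th marginal is $\phi^{r,k_r}$.

Each receiver reports a type, privately observes his signal, and plays a best response. Ties are broken in the sender's favor, which here means toward action $1$. Menus must be *incentive compatible* (IC), meaning that reporting the true type is optimal. OPT is the supremum of the sender's expected utility over these strategies, under truthful reporting.

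A menu is *direct* if its signals are recommended actions. A direct menu is *persuasive* if following the recommendation is optimal after a truthful report.

### Revelation

Consider one receiver, drop the index $r$, and allow any finite action set $A$. A direct menu is a family of distributions $x^k_\theta$ on $A$. It is persuasive and IC exactly when

$$\sum_{a}\sum_\theta\mu_\theta\,x^k_\theta(a)\,u^k_\theta(a)\;\ge\;\sum_{a}\max_{b\in A}\sum_\theta\mu_\theta\,x^{k'}_\theta(a)\,u^k_\theta(b)\qquad\text{for all }k,k'.\tag{1}$$

Indeed, the cases $k'=k$ express persuasiveness. Given these, the other cases express IC.

**Lemma 1** (revelation principle, after [M]). *In an IC menu, replace each signal of the scheme for type $k$ by the action that type $k$ plays on receiving it. The resulting direct menu satisfies (1).*

*Proof.* The left side of (1) is type $k$'s truthful payoff in the old menu. The right side is a payoff that he could have obtained in the old menu: report $k'$, compute the action $a$ that type $k'$ would play on the signal received, and play the corresponding maximizer $b$. The old menu is IC, so the inequality holds. ∎

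**The single-receiver theorem** ([CMG, Theorem 1]) follows at once. With one receiver, action set $A$ and sender payoffs $u^{\mathsf s}_\theta(a)$, maximize

$$\sum_{k,\theta,a}\lambda_k\,\mu_\theta\,x^k_\theta(a)\,u^{\mathsf s}_\theta(a)$$

over direct menus satisfying (1). By Lemma 1, every IC menu gives a feasible point of the same value. Conversely, every feasible point is a direct, persuasive, IC menu that earns at least its value. Replacing each maximum in (1) by a new variable, constrained to be at least each of its $|A|$ arguments, gives a linear program of polynomial size. ∎

### Many receivers

Return to binary actions. Let $P$ be the set of tuples $x$ of direct menus, one per receiver, each satisfying (1). With two actions, each instance of (1) amounts to four linear inequalities. Thus $P$ is a polytope with an explicit description of polynomial size. It is nonempty, by Lemma 1 applied to menus that reveal nothing.

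Call $\omega=(\mathbf k,\theta)\in\Omega:=\bar K\times\Theta$ a *scenario*, and write

$$g_\omega=\lambda_{\mathbf k}\,\mu_\theta\, f_\theta,\qquad x_{\omega,r}=x^{r,k_r}_\theta(1).$$

For a budget $s\in[0,1]$ and a family $\mathcal F\subseteq 2^{[n]}$, define the linear program $\mathrm{LP}(s,\mathcal F)$ in the variables $(x,p)$:

$$
\begin{aligned}
\text{maximize}\quad & V(p)=\sum_{\omega\in\Omega}\ \mathbb E_{S\sim p_\omega}\,g_\omega(S)\\
\text{subject to}\quad & x\in P,\\
& p_\omega\text{ is a probability distribution on }\mathcal F &&(\omega\in\Omega),\\
& \Pr_{S\sim p_\omega}[r\in S]\le s\,x_{\omega,r} &&(\omega\in\Omega,\ r\in[n]).
\end{aligned}
$$

We call $\mathrm{LP}(1,2^{[n]})$ the *full program*.

**Lemma 2.** *The full program has value OPT. Any feasible solution $(x,p)$, listed by its nonzero entries, can be converted in polynomial time into a direct, persuasive, IC strategy of utility at least $V(p)$. The conversion increases the size of each support by at most $n$.*

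*Proof.* Given a strategy, apply Lemma 1 to each menu to obtain $x\in P$. Let $p_\omega$ be the distribution of the set of receivers who play $1$ in scenario $\omega$. Its marginals are exactly $x_{\omega,r}$, and $V(p)$ is the utility of the strategy.

Conversely, let $(x,p)$ be feasible, and treat each pair $(\omega,r)$ in turn. While $\Pr_{p_\omega}[r\in S]<x_{\omega,r}$, choose a set $S\not\ni r$ in the support; one exists because $x_{\omega,r}\le1$. Move mass from $S$ to $S\cup\{r\}$ until either $S$ has no mass left or equality holds.

These moves change no other marginal. By monotonicity, they do not decrease $V$. For each pair $(\omega,r)$, only the last move can increase the size of the support. Only additions and subtractions are used, so a common denominator is preserved.

The distributions $p_\omega$ now form joint schemes consistent with the menus $x$. For a profile $\mathbf k\notin\bar K$, draw $U$ uniformly from $[0,1]$ and recommend $1$ to $\{r:U\le x^{r,k_r}_\theta(1)\}$. This rule has the required marginals and uses at most $n+1$ sets. The menus are persuasive and IC by (1), and breaking ties toward $1$ can only help the sender. ∎

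The full program attains its maximum, so Lemma 2 also proves [CMG, Theorem 2].

## 3. Proof of the Main Theorem

Now assume that each $f_\theta$, and hence each $g_\omega$, is submodular.

> **Algorithm.** Start with any $x^0\in P$ and with every $p^0_\omega$ concentrated on $\varnothing$. For $t=1,\dots,n$:
>
> 1. Let $\mathcal F_t$ consist of all sets obtained by adding at most one element to a set in the support of some $p^{t-1}_\omega$.
> 2. Let $(x^t,p^t)$ be an optimal vertex of $\mathrm{LP}(t/n,\mathcal F_t)$.
>
> Convert $(x^n,p^n)$ into a strategy by Lemma 2.

### Each round closes a $1/n$ fraction of the gap

For a monotone submodular function $g$ and sets $S,T\subseteq[n]$,

$$\sum_{i\in T}\big(g(S\cup\{i\})-g(S)\big)\;\ge\;g(S\cup T)-g(S)\;\ge\;g(T)-g(S).\tag{2}$$

For the first inequality, add the elements of $T$ to $S$ one at a time. By submodularity, each gains at most what it would gain if added to $S$ alone. The second inequality is monotonicity.

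Fix an optimal solution $(x^*,p^*)$ of the full program. We exhibit a good feasible point for round $t$. In scenario $\omega$, independently draw $S\sim p^{t-1}_\omega$, $T\sim p^*_\omega$ and a uniform $i\in[n]$. Put

$$S'=S\cup\big(T\cap\{i\}\big),\qquad x'=\frac{(t-1)\,x^{t-1}+x^*}{t},$$

and let $p'_\omega$ be the distribution of $S'$.

Then $S'\in\mathcal F_t$, and $x'\in P$ by convexity. Moreover,

$$\Pr[r\in S']\;\le\;\Pr[r\in S]+\frac1n\Pr[r\in T]\;\le\;\frac{t-1}{n}\,x^{t-1}_{\omega,r}+\frac1n\,x^*_{\omega,r}\;=\;\frac tn\,x'_{\omega,r}.$$

So $(x',p')$ is feasible for $\mathrm{LP}(t/n,\mathcal F_t)$. In particular, by induction, every round is well defined.

By (2),

$$\mathbb E\big[g_\omega(S')\mid S,T\big]\;\ge\;g_\omega(S)+\frac1n\big(g_\omega(T)-g_\omega(S)\big).$$

Taking expectations and summing over $\omega$ gives

$$V(p^t)\;\ge\;V(p')\;\ge\;V(p^{t-1})+\frac1n\big(\mathrm{OPT}-V(p^{t-1})\big).$$

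Since $V(p^0)\ge0$, it follows that

$$\mathrm{OPT}-V(p^n)\le\big(1-\tfrac1n\big)^n\,\mathrm{OPT}.$$

The budget in round $n$ is $1$, so $(x^n,p^n)$ is feasible for the full program. Lemma 2 turns it into a strategy with the claimed utility.

### Each program is small

At a vertex, each $p_\omega$ is supported on at most $n+1$ sets. Otherwise the vectors $(1,\mathbf 1_S)\in\mathbb R^{n+1}$, for $S$ in its support, would be linearly dependent. We could then perturb $p_\omega$ in both directions along a dependence without changing its total mass or its marginals, which is impossible at a vertex.

Hence $|\mathcal F_t|\le(n+1)^2|\Omega|$. The program in round $t$ depends on earlier rounds only through the family $\mathcal F_t$, so bit lengths do not accumulate. Each of the $n$ programs therefore has polynomial size, and an optimal vertex can be found in polynomial time [GLS]. After Lemma 2, each support has at most $2n+1$ sets. This proves the Main Theorem. ∎

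**Remark.** The incentive constraints enter the approximation analysis only through the convexity of $P$. In particular, $P$ need not be down-closed. The same proof allows any further explicit linear constraints on the recommendation probabilities $x$, provided they are feasible.

## 4. The exact oracle theorem

For completeness we prove the remaining theorem of [CMG]. This section is not used above, and submodularity is not assumed.

**Proposition** ([CMG, Theorem 3]). *Given an oracle that maximizes $f_\theta(S)+\sum_{r\in S}w_r$ for any $\theta$ and any rational $w$, an optimal strategy can be computed in polynomial time.*

We use two standard facts about rational polytopes with a known polynomial bound on the bit length of each vertex, or equivalently of each defining inequality.

- Linear optimization and separation are polynomial-time equivalent [GLS, Theorem 6.4.9].
- Given either oracle, a rational point of the polytope can be written as a convex combination of vertices in polynomial time [GLS, Theorem 6.5.11].

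*Proof.* Let $Q_\theta\subseteq\mathbb R^{n+1}$ be the convex hull of the points $(\mathbf 1_S,0)$ and $(\mathbf 1_S,f_\theta(S))$ over all $S\subseteq[n]$. We can maximize any linear objective $(w,c)$ over $Q_\theta$. If $c>0$, call the oracle with weights $w/c$. If $c\le0$, take $(\mathbf 1_S,0)$ with $S=\{r:w_r>0\}$.

We can therefore separate over each $Q_\theta$, and so maximize $\sum_{\omega=(\mathbf k,\theta)}\lambda_{\mathbf k}\mu_\theta z_\omega$ subject to

$$x\in P,\qquad (x_{\omega,1},\dots,x_{\omega,n},z_\omega)\in Q_\theta\quad\text{for all }\omega=(\mathbf k,\theta)\in\Omega.$$

By the first paragraph of the proof of Lemma 2, every strategy gives a feasible point of the same value. So the maximum is at least OPT.

At an optimum, decompose each point $(x_{\omega,1},\dots,x_{\omega,n},z_\omega)$ into vertices of $Q_\theta$. This gives a distribution $p_\omega$ with marginals $x_{\omega,r}$ and $\mathbb E_{p_\omega}f_\theta\ge z_\omega$. Lemma 2 now yields an optimal strategy. ∎

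For supermodular $f_\theta$, the oracle is submodular function minimization, which takes polynomial time [GLS, Chapter 10]. For anonymous $f_\theta$, try each cardinality $j$ and take the $j$ largest weights. This gives the corollary of [CMG] for both classes.
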